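\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\En}{\mathcal E}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\nI}[1]{\|#1\|_{\mathrm{I}}}
\newcommand{\nII}[1]{\|#1\|_{\mathrm{II}}}
\newcommand{\nIII}[1]{\|#1\|_{\mathrm{III}}}

\begin{document}

\title[Harnack inequality in the optimal range]{The subelliptic Aronson--Serrin Harnack inequality in the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Harnack inequality, quasilinear parabolic PDE, Carnot--Carath\'eodory distance, critical coefficients, capacity, Lorentz spaces}

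\begin{abstract}
We consider the equation
$$\p_t u=-X_i^*A_i(x,t,u,Xu)+B(x,t,u,Xu),$$
where the Lipschitz vector fields $X=(X_1,\dots,X_m)$ satisfy a doubling condition and a Poincar\'e inequality. We prove a maximum principle and a Harnack inequality under scale invariant capacitary conditions on the structure coefficients. As a consequence we find, for each of the seven coefficients of Aronson and Serrin, the exact range of mixed Lebesgue spaces in which the Harnack inequality holds with a constant that depends only on the norms. For two of them the range extends far beyond the line predicted by scaling. For the other five we also find the exact Lorentz index on the borderline. Counterexamples in Euclidean space show that none of these ranges can be enlarged.
\end{abstract}
\maketitle

\section{Introduction}

Aronson and Serrin \cite{AS} extended Moser's parabolic Harnack inequality \cite{Mo64} to quasilinear equations with unbounded lower order terms. Saloff-Coste \cite{SC92} and Grigor'yan \cite{Gr} later identified doubling and the Poincar\'e inequality as the geometric content of Moser's theorem. Capogna, Citti and Rea \cite{CCR} showed that these two properties also give the Aronson--Serrin theorem for the degenerate equation
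\begin{equation}\label{equation}
\p_t u=-X_i^*A_i(x,t,u,Xu)+B(x,t,u,Xu).
\end{equation}
Here $A,B$ are measurable and, for constants $a,\bar a>0$ and functions $b,c,d,e,f,g,h\ge0$ of $(x,t)$,
\begin{equation}\label{structure}
\begin{aligned}
A(x,t,u,\xi)\cdot\xi&\ge a|\xi|^2-b^2u^2-f^2,\\
|A(x,t,u,\xi)|&\le \bar a|\xi|+e|u|+h,\\
|B(x,t,u,\xi)|&\le c|\xi|+d|u|+g.
\end{aligned}
\end{equation}
Let $N>2$ be the homogeneous dimension, and attach to the space $L^q_tL^p_x$ the number
$$\nu=\nu(p,q)=\frac Np+\frac2q.$$
The hypothesis in \cite{AS,CCR} is that $b,c,e,f,h$ lie in such a space with $\nu<1$, and $d,g$ in one with $\nu<2$. This paper has two aims.

(a) We replace that hypothesis by scale invariant conditions which compare the integrals of the coefficients over a set with the capacity of the set. No smallness is needed for $b,d,e$, and none for $c$ in the critical Lebesgue spaces with $q<\infty$.

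(b) We determine, for each coefficient, exactly which spaces $L^q_tL^p_x$ are allowed. In particular the correct condition on $e$ and $h$ is $\nu<2$. The other five coefficients can be taken on the borderline, in Lorentz spaces whose optimal index we find.

The closest result in the setting of \cite{CCR} is due to Lierl \cite{Li}. She works on metric measure spaces and allows weak $L^p$ norms in $x$, but her iteration still uses a strict inequality between the exponents. Other extensions concern De Giorgi classes \cite{KMMP} and the $p$-Laplacian \cite{ACCN}. More is known for linear equations in $\R^N$. Nazarov and Ural'tseva \cite{NU} treat a drift on the line $\nu=1$, and Auscher and Egert \cite{AE} develop a variational theory for critical coefficients. For elliptic equations, Sakellaris \cite{Sa} found the optimal Lorentz spaces for all lower order terms, and Kinzebulatov and Vafadar \cite{KV} prove Harnack inequalities for drifts of form-bounded type. The range $\nu<2$ is known for divergence-free drifts \cite{NU,IKR}, where Albritton and Dong \cite{AD} proved it sharp. Coefficients in Kato classes are treated by Zhang \cite{Zh} and, for degenerate quasilinear equations, by Liskevich and Skrypnik \cite{LS}; our conditions do not contain those classes. As far as we know, Theorems \ref{T:harnack}--\ref{T:sharp} are new even for $X=\nabla$.

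The proof of the maximum principle is a De Giorgi iteration in which each step halves the capacity of a level set. It uses Maz'ya's idea of measuring coefficients against capacity \cite{Ma}, a capacity of the type considered by Ziemer \cite{Zi}, the layered test functions of Bottaro and Marina \cite{BM}, and a choice of levels in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}. A counting argument removes the smallness of the norms. For the Harnack inequality we follow the scheme of Moser \cite{Mo71} and Bombieri and Giusti \cite{BG}. Since our hypotheses are only of weak type, the estimate for small powers of the solution has to be proved level by level.

\subsection{\bf Maximum principle and Harnack inequality under capacitary conditions}
Let $Q=\Om'\times(T_0,T_1)$ with $\Om'\Subset\Om\subset\R^n$ open. A \emph{weak solution} of \eqref{equation} in $Q$ is a function $u\in L^\infty_tL^2_x$ with $Xu\in L^2(Q)$ that satisfies \eqref{equation} in distributions, and for which $A(\cdot,u,Xu)\in L^2$ and $B(\cdot,u,Xu)\in L^1$ on $K\times(T_0,T_1)$ for all compact $K\subset\Om'$. The last two requirements are automatic under the hypotheses of \cite{CCR}, and these norms do not enter our estimates. All suprema and infima of functions are essential ones.

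Let $\V=L^\infty_tL^2_x\cap L^2(T_0,T_1;W^{1,2}_0(\Om'))$. For $\phi\in\V$ and measurable $E\subset Q$ put
$$\|\phi\|_\V^2=\sup_t\int\phi^2\,dx+\iint|X\phi|^2,\qquad \capa(E)=\inf\{\|\phi\|_\V^2:\ \phi\ge1\text{ a.e. on }E\}.$$
For a function $V\ge0$ and $0<r\le\infty$ define
$$\theta_V(s)=\frac1s\sup\Big\{\iint_EV:\ \capa(E)\le s\Big\},\qquad [V]_r=\|\theta_V\|_{L^r((0,\infty),\,ds/s)}.$$
Thus $[V]_\infty$ is the best constant in $\iint_EV\le C\capa(E)$. We measure $b,f$ and $d,g$ by
$$\nI f=\int_0^\infty\theta_{f^2}(s)^{1/2}\,\frac{ds}s,\qquad \nII g=\inf\Big\{[g_1]_1+\|g_2\|_{L^1_tL^\infty_x}:\ g\le g_1+g_2,\ g_i\ge0\Big\}.$$
For the drift, let $J(V,\e)$ be the least number of intervals $I$ into which $(T_0,T_1)$ can be divided so that $[V1_I(t)]_\infty\le\e$ for each of them. Finally, set
$$\e_0=10^{-6}\,a^2(1+a)^{-2}.$$

\begin{thrm}[Maximum Principle]\label{T:max}
Let $u$ be a weak solution of \eqref{equation} in $Q$ with $u\le M$ near the parabolic boundary. If $\nI b+J(c^2,\e_0)+\nII d\le\Lambda$, then
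$$\sup_Qu\le M+C\big((\nI b+\nII d)|M|+\nI f+\nII g\big),\qquad C=C(a,\Lambda).$$
\end{thrm}

This uses neither doubling nor the Poincar\'e inequality. For the Harnack inequality we take the cylinders of \cite{CCR},
\begin{gather*}
Q=B(\bar x,3\rho)\times(\bar t-9\rho^2,\bar t),\\
Q^-=B(\bar x,\rho)\times(\bar t-8\rho^2,\bar t-7\rho^2),\qquad Q^+=B(\bar x,\rho)\times(\bar t-\rho^2,\bar t),
\end{gather*}
and assume the geometric hypotheses \eqref{D}, \eqref{L}, \eqref{P} of Section 2. We fix any $\gamma\in(0,1]$ and measure $e,h$ by
$$\nIII h=[\rho^{\gamma-1}h^{1+\gamma}]_\infty^{1/(1+\gamma)}.$$

\begin{thrm}[Harnack Inequality]\label{T:harnack}
Let $u\ge0$ be a weak solution of \eqref{equation} in $Q$. Suppose that
$$\nI b+J(c^2,\e_0)+\nII d+\nIII e\le\Lambda,$$
and let $k=\nI f+\nII g+\nIII h$. Then
\begin{equation}\label{harnack}
\sup_{Q^-}u\le C\Big(\inf_{Q^+}u+k\Big),
\end{equation}
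where $C$ depends only on $a,\bar a,\gamma,\Lambda$ and the geometric constants. In particular it does not depend on $\rho$.
\end{thrm}

The condition on $c$ covers form-bounded drifts. Indeed, if $\int c^2\phi^2\le\e_0\int|X\phi|^2+m(t)\int\phi^2$ for $\phi\in W_0^{1,2}$, with $0\le m\in L^1$, then $J(c^2,\e_0)\le1+\|m\|_1/\e_0$. The constant in \eqref{harnack} is also uniform along the Riemannian approximations of \cite[Section 4]{CCR}, since the geometric constants are.

\subsection{\bf The exact range of the exponents}
We write $L^{q,r}$ for the Lorentz spaces. In the next theorem all norms are taken on $Q$ with respect to the normalized measures $dx/|B(\bar x,3\rho)|$ and $dt/\rho^2$.

\begin{thrm}\label{T:range}
Assume \eqref{D}, \eqref{L}, \eqref{P}. Let each coefficient belong to one of the spaces in its row below, with its own exponents $1\le p,q\le\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
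\begin{tabular}{c|l|l}
 & $L^q_tL^p_x$ with & borderline spaces, $p,q<\infty$\\ \hline
$b,f$ & $\nu<1$ & $L^{q,1}_tL^{p,\infty}_x$, \ $\nu=1$\\
$c$ & $\nu<1$, or $\nu=1$ and $q<\infty$ & $L^{q,r}_tL^{p,\infty}_x$, \ $\nu=1$, \ $r<\infty$\\
$d,g$ & $\nu<2$, or $(p,q)=(\infty,1)$ & $L^{q,1}_tL^{p,\infty}_x$, \ $\nu=2$\\
$e,h$ & $\nu<2$ &
\end{tabular}
\end{center}
Then every weak solution $u\ge0$ in $Q$ satisfies \eqref{harnack} with $k=\rho\|f\|+\rho^2\|g\|+\rho\|h\|$. The constant depends only on $a,\bar a$, the exponents, the geometric constants and a bound for $\rho\|b\|+\rho\|c\|+\rho^2\|d\|+\rho\|e\|$.
\end{thrm}

When $e$ has $1<\nu<2$, the quantity $\rho\|e\|$ may be unbounded as $\rho\to0$. In that case \eqref{harnack} is an estimate at a single scale, as in \cite{IKR,AD}, and we claim no continuity of $u$.

\begin{thrm}\label{T:sharp}
Let $X=\nabla$ in $\R^N$, $N\ge3$, and $\rho=1$. Choose one of the seven coefficients, and a space $Y=L^q_tL^p_x$, $1\le p,q\le\infty$, that is not listed for it in the middle column. Then there are equations \eqref{equation} with $a=\bar a=1$, with the chosen coefficient bounded in $Y$ and the other six equal to zero, and weak solutions $u_j\ge0$ of them, such that
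$$\sup_j\,\inf_{Q^+}u_j<\infty,\qquad \sup_j\,\sup_{Q^-}u_j=\infty.$$
The same holds for $Y=L^{q,r}_tL^p_x$ with $p,q<\infty$ in the following cases: for $b,f$ if $\nu=1$ and $r>1$; for $c$ if $\nu=1$ and $r=\infty$; for $d,g,e,h$ if $\nu=2$ and $r>1$.
\end{thrm}

The two theorems settle the question in the Lebesgue scale for all seven coefficients. For $b,c,d,f,g$ they also settle it in the Lorentz scale on the borderline with $p,q<\infty$. We leave open whether $e$ and $h$ may be taken on the line $\nu=2$ with a Lorentz index $r\le1$.

\section{Preliminaries}

Let $X_1,\dots,X_m$ be locally Lipschitz vector fields in $\Om$, whose control distance $d_X$ induces the Euclidean topology. The spaces $W^{1,2}$ and $W^{1,2}_0$ are those defined by $X$. We use freely the density of smooth functions and the chain rule in these spaces, and the fact that $Xw=0$ a.e. on each level set of $w$; see \cite{FSS,GN}. For $x\in B(\bar x,100\rho)$ and $0<r\le100\rho$ we assume that $B(x,2r)\Subset\Om$ and
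\begin{gather}
|B(x,2r)|\le C_D|B(x,r)|,\label{D}\tag{D}\\
|Xd_X(\cdot,x)|\le C_L\quad\text{a.e. in }B(x,2r),\label{L}\tag{L}\\
\int_{B(x,r)}|v-v_{B(x,r)}|^2\le C_Pr^2\int_{B(x,2r)}|Xv|^2\quad\text{for }v\in W^{1,2}(B(x,2r)).\label{P}\tag{P}
\end{gather}
The homogeneous dimension is any $N>2$ such that $|B(x,r)|\ge C_N^{-1}(r/\rho)^N|B(\bar x,\rho)|$ for these $x$ and all $r\le\rho$. Such a number exists by \eqref{D}. The \emph{geometric constants} are $C_D,C_L,C_P,N,C_N$.

Replace $X$ by $\rho X$, $t$ by $(t-\bar t)/\rho^2$, and $dx$ by $dx/|B(\bar x,3\rho)|$. This multiplies $b,c,e,f,h$ by $\rho$ and $d,g$ by $\rho^2$, and leaves unchanged all the quantities in Theorem \ref{T:harnack}. Except in Theorem \ref{T:max}, we may therefore write $B_r=B(\bar x,r)$ and assume
$$\rho=1,\qquad Q=B_3\times(-9,0),\qquad |B_3|=1.$$
We need two known consequences of the geometric hypotheses, and a real variable lemma.

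\begin{prop}[\cite{HK,MS,SC02}]\label{geometry}
With $C$ depending only on the geometric constants:
\begin{itemize}
\item[(i)] $\|\phi\|_{2N/(N-2)}^2\le C\int(|X\phi|^2+\phi^2)$ for $\phi\in W_0^{1,2}(B_3)$.
\item[(ii)] If $\xi=(1-d_X(\cdot,\bar x)/2)^+$, $z\in W^{1,2}(B_3)$ and $z_\xi=\int z\xi^2/\int\xi^2$, then $\int|z-z_\xi|^2\xi^2\le C\int|Xz|^2\xi^2$.
\end{itemize}
\end{prop}

\begin{lemma}[{Bombieri--Giusti; \cite[Lemma 2.2.6]{SC02}}]\label{BG}
Let $U_\sigma$, $\frac12\le\sigma\le1$, be an increasing family of sets with $C_0^{-1}\le|U_1|\le C_0$, and let $0<\beta_0\le1$. Let $v>0$ satisfy $|U_1\cap\{\log v>\lambda\}|\le C_0/\lambda$ for all $\lambda>0$, and
$$\|v\|_{L^{\beta_0}(U_{\sigma'})}\le\big(C_0(\sigma-\sigma')^{-C_0}\big)^{1/\beta-1/\beta_0}\|v\|_{L^\beta(U_\sigma)}$$
for $\frac12\le\sigma'<\sigma\le1$ and $0<\beta\le\beta_0/2$. Then $\|v\|_{L^{\beta_0}(U_{1/2})}\le C(C_0,\beta_0)$.
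\end{lemma}

We turn to the capacity. Let $E_t$ denote the time slices of $E$, and put $\chi=1+2/N$. The definition and Proposition \ref{geometry}(i) give
\begin{equation}\label{slices}
\sup_t|E_t|\le\capa(E),\qquad \int|E_t|^{1-2/N}dt\le C\capa(E),\qquad |E|\le C\capa(E)^\chi.
\end{equation}
The third inequality follows from the first two. The first holds in any cylinder, and shows that sets of zero capacity are null. Functions in $\V$ need no regularity in $t$, so $\capa$ is subadditive on sets lying in disjoint time intervals. By Minkowski's inequality, $\nI\cdot$, $\nII\cdot$ and $\nIII\cdot$ are subadditive. The next lemma holds in any cylinder; part (iii) is what allows large norms.

\begin{lemma}\label{capacity}
Let $V,W\ge0$ and $0<r<\infty$.
\begin{itemize}
\item[(i)] If $0<s_{j+1}\le s_j/2$ for all $j$, then $\sum_j\theta_V(s_j)^r\le C_r[V]_r^r$. Moreover $[V]_{r'}\le C[V]_r$ for $r\le r'\le\infty$, and $[V]_\infty\le C\nII V$.
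\item[(ii)] $J(V+W,\e+\e')\le J(V,\e)+J(W,\e')$, and $[V]_\infty\le\e J(V,\e)$.
\item[(iii)] $J(V,2\e)\le2\exp\big(\e^{-r}[V]_r^r\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $s\theta_V(s)$ is nondecreasing, $\theta_V\ge\theta_V(s)/2$ on $[s,2s]$. Together with the first inequality in \eqref{slices}, this gives (i). For (ii), take the common refinement of two partitions, and sum over the intervals of a partition.

For (iii), note that the set $\{\theta_V>\e\}$ has $ds/s$-measure at most $\ell=\e^{-r}[V]_r^r$. Call an open interval $I$ \emph{bad} if $\iint_EV>2\e\capa(E)$ for some $E\subset\Om'\times I$. Suppose that there are $n$ disjoint bad intervals. Order the capacities of the corresponding sets as $0<s_1\le\dots\le s_n$, and let $S_i=s_1+\dots+s_i$. The union of the first $i$ sets has capacity at most $S_i$, and the integral of $V$ over it exceeds $2\e S_i$. Hence $\theta_V>\e$ on $[S_i,(1+1/i)S_i)$. These intervals are disjoint, because $s_{i+1}\ge S_i/i$. Adding their measures gives $\log(n+1)\le\ell$.

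Now let $t_0=T_0$, and let $t_{i+1}$ be the supremum of those $t\in[t_i,T_1]$ for which $(t_i,t)$ is not bad. By monotone convergence, every bad interval has a compactly contained bad subinterval. So $(t_i,t_{i+1})$ is not bad. Also $t_{i+1}>t_i$ when $t_i<T_1$, for otherwise infinitely many disjoint bad intervals would accumulate at $t_i$. If $t_{i+1}<T_1$, then $(t_i,t_{i+2})$ is bad. By the bound on $n$, the process reaches $T_1$ in at most $2\exp\ell$ steps.
\end{proof}

\section{Maximum principle and Harnack inequality}

We call $(w,F,G)$ an \emph{admissible triple} in $Q$ if $w\in L^\infty_tL^2_x$, $Xw\in L^2(Q)$, if $F\in L^2$ and $G\in L^1$ on $K\times(T_0,T_1)$ for all compact $K\subset\Om'$, and if $\p_tw=-X^*F+G$ in distributions. A weak solution gives the triple $(u,A,B)$.

\begin{lemma}\label{calculus}
Let $(w,F,G)$ be admissible.
\begin{itemize}
\item[(i)] If $\eta$ is continuous, $\eta,X\eta\in L^\infty$ and $\p_t\eta\in L^1_tL^\infty_x$, then $(\eta w,\ \eta F,\ \eta G+w\p_t\eta-F\cdot X\eta)$ is admissible.
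\item[(ii)] If $\Phi'$ is bounded, Lipschitz and piecewise $C^1$ on an interval containing the range of $w$, then $(\Phi(w),\ \Phi'(w)F,\ \Phi'(w)G-\Phi''(w)F\cdot Xw)$ is admissible.
\item[(iii)] If $w,F,G$ vanish for $x$ outside a compact subset of $\Om'$, then $\int w\,dx$ agrees a.e. with an absolutely continuous function of $t$, whose derivative is $\int G\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
By mollification, the equation may be tested with bounded, compactly supported $\phi$ such that $X\phi\in L^2$ and $\p_t\phi\in L^1_tL^2_x$. For (i), test with $\eta\phi$. For (iii), test with $\phi(t)$ times a spatial cut-off. For (ii), let $w_\tau$ be the Steklov average in time, and test $\p_tw_\tau=-X^*F_\tau+G_\tau$ with $\phi\,\Phi'(w_\tau)$. Along a sequence $\tau\to0$ we have $\Phi'(w_\tau)\to\Phi'(w)$ boundedly a.e. We also have $\Phi''(w_\tau)Xw_\tau\to\Phi''(w)Xw$ in $L^2_{\rm loc}$, since $Xw=0$ a.e. on the level sets where $\Phi''$ jumps. So we can pass to the limit.
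\end{proof}

\subsection{Proof of the maximum principle}
We prove a statement that will also give local boundedness. It requires no upper bound on $F$.

\begin{prop}\label{degiorgi}
Let $(w,F,G)$ be admissible in $Q=\Om'\times(T_0,T_1)$, and let $w\le k_0$ near the parabolic boundary, where $k_0>0$. Suppose that a.e. on $\{w>k_0\}$
$$F\cdot Xw\ge\frac a4|Xw|^2-b^2w^2,\qquad G\le c|Xw|+dw,$$
and that $\nI b+J(c^2,3\e_0)+\nII d\le\Lambda$. Then $w\le C(a,\Lambda)k_0$.
\end{prop}

\begin{proof}
\emph{Step 1: reductions.} Write $d\le d_1+d_2$ with $[d_1]_1+\|d_2\|_{L^1_tL^\infty_x}\le\Lambda+1$. Multiplying $w$ by $\exp(-\int_{T_0}^t\|d_2\|_\infty)$ preserves the hypotheses and replaces $d$ by $d_1$. So we may assume $[d]_1\le\Lambda+1$. Put $\e=6\e_0$ and $a_0=4(1+a)/a$, so that
$$8a_0\sqrt\e<1/12.$$
By Lemma \ref{capacity}, $J(b^2+c^2+d,\e)\le C$. By induction over the intervals of the partition, it suffices to prove the following. Let $I=(t_1,t_2)$ satisfy $[(b^2+c^2+d)1_I]_\infty\le\e$, and let $w\le k$ for $t<t_1$, where $k\ge k_0$. Then $w\le Ck$ for $t\in I$. From now on all sets, integrals and norms are restricted to $t\in I$.

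\emph{Step 2: the levels.} For $\lambda>k$ let $\kappa(\lambda)=\sup_{\lambda'>\lambda}\capa\{w>\lambda'\}$. This function is nonincreasing and right continuous. It is finite and tends to $0$ at infinity, because $(w-k)^+\in\V$. Let $k_1=2k$ and $\kappa_j=\kappa(k_j)$, and define
$$k_{j+1}=\min\{\lambda\ge k_j:\ \kappa(\lambda)\le\kappa_j/2\},\qquad \Delta_j=k_{j+1}-k_j>0.$$
If some $\kappa_j$ vanishes we stop, and the sums below are finite. In either case $w\le\sup_jk_j$ a.e.

Let $E_j=\{w>k_j\}$ and $L_j=\{k_j<w<k_{j+1}\}$, and set
$$b_j=\frac1{\kappa_j}\iint_{E_j}b^2,\qquad d_j=\frac1{\kappa_j}\iint_{E_j}d.$$
By monotone convergence,
\begin{equation}\label{small}
b_j\le\min\{\e,\theta_{b^2}(\kappa_j)\},\qquad d_j\le\min\{\e,\theta_d(\kappa_j)\},\qquad \iint_{E_j}c^2\le\e\kappa_j.
\end{equation}
Put
$$w_j=\min\{(w-k_j)^+,\Delta_j\},\qquad \En_j=\|w_j\|_\V,\qquad y_j=\En_j\sqrt{2/\kappa_j}.$$
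For $k_j<\lambda<k_{j+1}$ we have $\kappa_j/2<\capa\{w>\lambda\}\le\En_j^2/(\lambda-k_j)^2$. Hence
\begin{equation}\label{Delta}
\Delta_j\le y_j.
\end{equation}
Also $\En_j\le\|(w-k)^+\|_\V$, so that
\begin{equation}\label{apriori}
\kappa_jy_j=\sqrt{2\kappa_j}\,\En_j=O(2^{-j/2}).
\end{equation}
In particular $S_j=\sum_{i\ge j}\kappa_iy_i$ is finite.

\emph{Step 3: the energy of one layer.} Use Lemma \ref{calculus} with the function $\Phi$ that vanishes below $k_j$ and has $\Phi'(w)=w_j$. We have $\Phi(w)\ge w_j^2/2$, and $\int\Phi(w)\,dx$ vanishes at $t_1$. Therefore
$$\En_j^2\le a_0\Big(\iint_{L_j}b^2w^2+\Delta_j\iint_{E_j}c|Xw|+\Delta_j\iint_{E_j}dw\Big).$$
We estimate the three integrals by \eqref{small} and \eqref{Delta}. Since $Xw=0$ a.e. on the sets $\{w=k_i\}$,
\begin{align*}
\iint_{L_j}b^2w^2&\le2k_j^2\kappa_jb_j+2\e\Delta_j^2\kappa_j\le2k_j^2\kappa_jb_j+2\e y_jS_j,\\
\iint_{E_j}c|Xw|&=\sum_{i\ge j}\iint_{L_i}c|Xw|\le\sum_{i\ge j}\sqrt{\e\kappa_i}\,\En_i\le\sqrt\e\,S_j,\\
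\iint_{E_j}dw&=k_j\kappa_jd_j+\int_{k_j}^\infty\Big(\iint_{\{w>\lambda\}}d\Big)d\lambda\le k_j\kappa_jd_j+\e S_j.
\end{align*}
As $y_j^2\kappa_j=2\En_j^2$, we get
$$y_j^2\le4a_0k_j^2b_j+y_j\big(2a_0k_jd_j+8a_0\sqrt\e\,S_j/\kappa_j\big).$$
Solving this quadratic inequality gives
\begin{equation}\label{recursion}
\kappa_jy_j\le\kappa_jk_j\omega_j+\frac1{12}S_j,\qquad \omega_j:=2\sqrt{a_0b_j}+2a_0d_j\le\frac1{12}.
\end{equation}

\emph{Step 4: summation.} Let $\Sigma_j=\sum_{i\ge j}(4/3)^{i-j}\kappa_iy_i$. This is finite by \eqref{apriori}, because $4/3<\sqrt2$. We have $k_i-k_j\le\sum_{j\le l<i}y_l$, and $\kappa_i\le2^{l-i}\kappa_l$ for $i\ge l$. Exchanging the order of summation, we find
$$\sum_{i\ge j}(4/3)^{i-j}S_i\le4\Sigma_j,\qquad \sum_{i\ge j}(4/3)^{i-j}\kappa_i(k_i-k_j)\le2\Sigma_j.$$
So \eqref{recursion} yields
$$\Sigma_j\le\kappa_jk_j\sum_{i\ge j}(2/3)^{i-j}\omega_i+\frac12\Sigma_j.$$
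Since $\kappa_j\Delta_j\le\Sigma_j$, it follows that
$$k_{j+1}\le k_j\Big(1+2\sum_{i\ge j}(2/3)^{i-j}\omega_i\Big),\qquad\text{and hence}\qquad \sup_jk_j\le2k\exp\Big(6\sum_i\omega_i\Big).$$
Finally, $\sum_i\omega_i\le C(\nI b+[d]_1)$ by \eqref{small} and Lemma \ref{capacity}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:max}]
Take any $k_0>(\nI b+\nII d)|M|+\nI f+\nII g$, and let $w=u-M+k_0$. On $\{w>k_0\}$ we have $|u|\le|M|+w$. So Proposition \ref{degiorgi} applies, with $b+(b|M|+f)/k_0$ and $d+(d|M|+g)/k_0$ in place of $b$ and $d$. Their norms are at most $\Lambda+1$.
\end{proof}

\subsection{Proof of the Harnack inequality}
We may assume $k>0$; otherwise we use an arbitrary positive number in its place and let it tend to zero. Replace $u$ by $u+k$, and $b,d,e$ by $b+f/k$, $d+g/k$, $e+h/k$. This increases $\Lambda$ by at most $1$. We now have an admissible triple $(u,F,G)$ with $u\ge k$ and
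\begin{equation}\label{homog}
F\cdot Xu\ge a|Xu|^2-b^2u^2,\qquad |F|\le\bar a|Xu|+eu,\qquad |G|\le c|Xu|+du,
\end{equation}
and we must show that $\sup_{Q^-}u\le C\inf_{Q^+}u$. Constants may depend on the quantities listed in Theorem \ref{T:harnack}. Put
$$\mu=1+1/\gamma\ge2,\qquad V=b^2+c^2+d+e^{1+\gamma}.$$
By Lemma \ref{capacity}, $[V]_\infty\le C$. For $0\le\sigma\le1$ let
$$U^-_\sigma=B_{1+\sigma/2}\times(-8-\sigma/2,\,-7+\sigma),\qquad U^+_\sigma=B_{1+\sigma/2}\times(-1-\sigma,\,0),$$
so that $U_0^\pm=Q^\pm$. By \eqref{L}, for $\sigma'<\sigma$ and either sign there is a cut-off $0\le\zeta\le1$ with
\begin{equation}\label{cutoff}
\zeta=1\text{ on }U^\pm_{\sigma'},\qquad \zeta=0\text{ on }Q\setminus U^\pm_\sigma,\qquad |X\zeta|+|\p_t\zeta|\le C/(\sigma-\sigma').
\end{equation}
When $\eta$ is a power of $\zeta$, we write $P=1+(|X\eta|+|\p_t\eta|)/\eta$ on $\{\eta>0\}$.

\begin{lemma}\label{bounded}
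For $0<\beta\le1$, and $v=u$ or $v=1/u$,
$$\sup_{Q^\pm}v\le C_\beta\|v\|_{L^\beta(U^\pm_{1/2})}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{calculus}(ii), $1/u$ belongs to the triple with $F_v=-u^{-2}F$ and $G_v=-u^{-2}G-2u^{-3}F\cdot Xu$. It satisfies the first two inequalities in \eqref{homog}, and $G_v\le c|Xv|+(d+2b^2)v$. Moreover $\nII{b^2}\le C\nI b^2$. So in both cases we may assume that $(v,F,G)$ satisfies the first two inequalities in \eqref{homog} and $G\le c|Xv|+dv$.

Take $\zeta$ as in \eqref{cutoff} with $\sigma'=0$ and $\sigma=\frac12$, and set
$$r=(N+2)\mu,\qquad \eta=\zeta^{r/\beta},\qquad w=\eta v,\qquad k_0=\|v\|_{L^\beta(U^\pm_{1/2})}.$$
Let $(w,F_w,G_w)$ be the triple of Lemma \ref{calculus}(i). The quantities $\eta|Xv|$ and $|Xw|$ differ by at most $Pw$. Hence
\begin{align*}
F_w\cdot Xw&\ge a\eta^2|Xv|^2-b^2w^2-Pw(\bar a\eta|Xv|+ew)\\
&\ge\frac a4|Xw|^2-(b^2+eP+CP^2)w^2,\\
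G_w&\le(c+\bar aP)|Xw|+(d+cP+eP+CP^2)w.
\end{align*}
These inequalities are needed only on $\{w>k_0\}$, so we redefine $P$ to be zero elsewhere. On that set $P^r\le C_\beta\zeta^{-r}\le C_\beta(v/k_0)^\beta$. Thus $\iint P^r\le C_\beta$. By H\"older's inequality and \eqref{slices},
$$\iint_EP^\mu\le C_\beta|E|^{1-\mu/r}\le C_\beta\min\{1,\capa(E)^{1+1/N}\}.$$
That is, $\theta_{P^2}(s)\le\theta_{P^\mu}(s)\le C_\beta\min\{s^{1/N},s^{-1}\}$. H\"older's inequality also gives
$$\theta_{eP}\le[e^{1+\gamma}]_\infty^{1/(1+\gamma)}\,\theta_{P^\mu}^{1/\mu},\qquad \theta_{cP}\le[c^2]_\infty^{1/2}\,\theta_{P^2}^{1/2}.$$
So $[W]_{1/2}\le C_\beta$ for each of $W=P^2,\ eP,\ cP$. By Lemma \ref{capacity},
$$J\big((c+\bar aP)^2,3\e_0\big)\le J(c^2,\e_0)+J(2\bar a^2P^2,\e_0)\le C_\beta.$$
Proposition \ref{degiorgi} now gives $w\le C_\beta k_0$.
\end{proof}

In Moser's argument for small powers one absorbs an integral $\iint V\phi^2$ into $\|\phi\|_\V^2$. Our hypotheses give only the weak type version of such a bound. We therefore estimate the capacity of every level set, and then integrate over the levels.

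\begin{lemma}\label{powers}
There is $\beta_0\in(0,\frac18]$ such that, for $0<|\beta|\le\beta_0$ and $0\le\sigma'<\sigma\le1$,
\begin{equation}\label{reverse}
\Big(\iint_{U_{\sigma'}}u^{\beta\chi}\Big)^{1/\chi}\le\frac C{(\sigma-\sigma')^\mu}\iint_{U_\sigma}u^\beta.
\end{equation}
Here $U=U^-$ if $\beta>0$ and $U=U^+$ if $\beta<0$. The constant does not depend on $\beta$.
\end{lemma}

\begin{proof}
Take $\zeta$ as in \eqref{cutoff}, and let $\eta=\zeta^\mu$ and $w=\eta u^\beta$. Since $u\ge k$, Lemma \ref{calculus} applies and $w\in\V$. Write $Z=Xu/u$ and $\Pi=F\cdot Xu/u^2$. Where $\eta>0$ we have $Xw=w(\beta Z+X\eta/\eta)$, and
$$F_w=\beta w\frac Fu,\qquad G_w=w\Big(\beta(1-\beta)\Pi+\beta\frac Gu-\beta\frac Fu\cdot\frac{X\eta}\eta+\frac{\p_t\eta}\eta\Big).$$
Let $\psi(s)=\min\{s,s^{-3}\}$. For $\lambda>0$ define $\Phi(0)=0$ and $\Phi'(s)=\psi(s/\lambda)$, and put $\Psi=w\Phi'(w)$. Then $w^2\Phi''(w)=\vartheta\Psi$ with $|\vartheta|\le3$, and Lemma \ref{calculus} gives
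$$\frac d{dt}\int\Phi(w)=\int\Psi\Big(\beta(1-\beta-\vartheta\beta)\Pi+\beta\frac Gu-\beta(1+\vartheta)\frac Fu\cdot\frac{X\eta}\eta+\frac{\p_t\eta}\eta\Big).$$
For $|\beta|\le\frac18$ the factor $1-\beta-\vartheta\beta$ lies in $[\frac12,\frac32]$. We use \eqref{homog}, Young's inequality and $eP\le e^{1+\gamma}+P^\mu$ to obtain
\begin{align*}
\operatorname{sign}(\beta)\frac d{dt}\int\Phi(w)&\ge\int\Psi\Big(\frac a4|\beta||Z|^2-C(|\beta|V+P^\mu)\Big)\\
&\ge\frac a8\int\Psi\frac{|Xw|^2}{w^2}-C\int\Psi(|\beta|V+P^\mu).
\end{align*}
The function $\int\Phi(w)\,dx$ vanishes near $t=0$ if $\beta>0$, and near $t=-9$ if $\beta<0$. We integrate in time from that end.

Consider $\phi=\min\{w/\lambda,1\}$. It satisfies $\lambda\phi^2\le2\Phi(w)$ and $\lambda|X\phi|^2\le\Psi|Xw|^2/w^2$. Therefore
$$\lambda\capa\{w>\lambda\}\le\lambda\|\phi\|_\V^2\le C\iint w\,\psi(w/\lambda)\,(|\beta|V+P^\mu).$$
Integrate with respect to $d\lambda/\lambda$. Since $\int_0^\infty\psi(s)\,ds/s<\infty$, we get
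$$\mathcal I:=\int_0^\infty\capa\{w>\lambda\}\,d\lambda\le C|\beta|\iint wV+C\iint wP^\mu.$$
The integral $\mathcal I$ is finite, because $w\in\V$ and $w$ is supported in a set of finite capacity. By the layer cake formula, $\iint wV\le[V]_\infty\mathcal I$. So the first term on the right can be absorbed if $\beta_0$ is small. In the second, $wP^\mu\le C(\sigma-\sigma')^{-\mu}u^\beta$. Finally, Minkowski's inequality and \eqref{slices} give
$$\|w\|_{L^\chi}\le\int_0^\infty|\{w>\lambda\}|^{1/\chi}d\lambda\le C\mathcal I.\qedhere$$
\end{proof}

The logarithmic estimate needs only the integral of $V$.

\begin{lemma}\label{log}
There is $z_*\in\R$ such that, for all $\lambda>0$,
$$|U_1^-\cap\{\log u>z_*+\lambda\}|+|U_1^+\cap\{\log u<z_*-\lambda\}|\le C/\lambda.$$
\end{lemma}

\begin{proof}
Let $z=\log u$ and $m(t)=z(\cdot,t)_\xi$, in the notation of Proposition \ref{geometry}(ii). By Lemma \ref{calculus} and \eqref{homog},
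\begin{align*}
m'\int\xi^2&=\int\Big(\xi^2\,\frac{F\cdot Xu}{u^2}+\xi^2\,\frac Gu-2\xi X\xi\cdot\frac Fu\Big)\\
&\ge\frac a2\int|Xz|^2\xi^2-C\int_{B_2}(1+V).
\end{align*}
Set $H(t)=C\int_{-4}^t\int_{B_2}(1+V)$ with a suitable $C$. Since $\capa(B_2\times(-9,0))\le C$, we have $|H|\le H_0\le C$. By Proposition \ref{geometry}(ii), the function $\tilde m=m+H$ satisfies
$$\int_{B_{3/2}}(z-m)^2\le C\tilde m'.$$
In particular $\tilde m$ is nondecreasing. Let $z_*=\tilde m(-4)$; we may assume $\lambda\ge2H_0$. If $t<-4$ and $z>z_*+\lambda$, then $z-m\ge\lambda/2+z_*-\tilde m$. Hence
$$|U_1^-\cap\{z>z_*+\lambda\}|\le C\int_{-9}^{-4}\frac{\tilde m'\,dt}{(\lambda/2+z_*-\tilde m)^2}\le\frac C\lambda.$$
For $t>-4$ and $z<z_*-\lambda$ we have $m-z\ge\lambda/2+\tilde m-z_*$, and the same computation applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:harnack}]
Let $v=u\exp(-z_*)$ and $U=U^-$, or $v=u^{-1}\exp(z_*)$ and $U=U^+$. Given $0<\beta\le\beta_0/2$, put $\beta_i=\beta_0\chi^{-i}$, and choose $n$ with $\beta_n\le\beta<\beta_{n-1}$. For $i=n,\dots,1$, apply \eqref{reverse} with exponent $\pm\beta_i$ and with gap $2^{i-n-1}(\sigma-\sigma')$ between the two cylinders. Since $\sum_{i\le n}(n-i+1)/\beta_i\le C/\beta$, H\"older's inequality then gives
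$$\|v\|_{L^{\beta_0}(U_{\sigma'})}\le\big(C(\sigma-\sigma')^{-C}\big)^{1/\beta}\|v\|_{L^\beta(U_\sigma)}.$$
Here $1/\beta\le2(1/\beta-1/\beta_0)$. By Lemmas \ref{log} and \ref{BG}, $\|v\|_{L^{\beta_0}(U_{1/2})}\le C$. Lemma \ref{bounded} now yields
$$\sup_{Q^-}u\le C\exp(z_*),\qquad \sup_{Q^+}u^{-1}\le C\exp(-z_*).$$
Multiplying the two inequalities finishes the proof.
\end{proof}

\section{The exact range of the exponents}

\subsection{Sufficiency}
We keep the normalization of Section 2.

\begin{lemma}\label{lorentz}
If $\nu(p,q)=2$, $1<q<\infty$ and $0<r\le\infty$, then $[V]_r\le C\|V\|_{L^{q,r}_tL^{p,\infty}_x}$.
\end{lemma}

\begin{proof}
Note that $N/2<p<\infty$. Let $v(t)=\|V(\cdot,t)\|_{L^{p,\infty}}$. Let $\capa(E)\le s$, and put $m(t)=|E_t|$ and $\tau_s=s^{2/N}$. By \eqref{slices}, the decreasing rearrangement of $m$ satisfies
$$m^*(\tau)\le Cs\min\{1,(\tau_s/\tau)^{N/(N-2)}\}.$$
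Moreover $\iint_EV\le C\int v\,m^{1-1/p}\,dt\le C\int v^*(m^*)^{1-1/p}\,d\tau$. Since $s^{-1/p}=\tau_s^{1/q-1}$, we obtain
$$\theta_V(s)\le C\int_0^\infty\tau^{1/q}v^*(\tau)\,\Big(\frac\tau{\tau_s}\Big)^{1-1/q}\min\Big\{1,\Big(\frac{\tau_s}\tau\Big)^\lambda\Big\}\frac{d\tau}\tau,\qquad\lambda=\frac{N(p-1)}{(N-2)p}.$$
We have $0<1-1/q=N/(2p)<\lambda$, because $p>N/2$. So there is $\delta>0$ such that
$$\theta_V(s)\le C\sum_{j\in\mathbb Z}2^{-\delta|i-j|}\,2^{j/q}v^*(2^j)\qquad\text{for }2^i\le\tau_s<2^{i+1}.$$
Convolution with $2^{-\delta|j|}$ is bounded on $\ell^r$ for every $0<r\le\infty$. The $\ell^r$ norm of $2^{j/q}v^*(2^j)$ is comparable to $\|v\|_{L^{q,r}}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}]
We check the hypotheses of Theorem \ref{T:harnack}. If $\nu(p,q)<l$, where $l=1$ or $2$, then there are finite $p_1\le p$ and $q_1<q$ with $\nu(p_1,q_1)=l$. Hence $L^q_tL^p_x\subset L^{q_1,1}_tL^{p_1,\infty}_x$. In the first three rows it is therefore enough to consider the last column and the two endpoints with $p=\infty$.

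For $b$ and $f$, apply Lemma \ref{lorentz} to their squares, with exponents $(p/2,q/2,1/2)$. This gives $\nI b=[b^2]_{1/2}^{1/2}\le C\|b\|$, and likewise for $f$.

For $c$, the same argument gives $[c^2]_{r/2}\le C\|c\|^2$, and Lemma \ref{capacity}(iii) bounds $J(c^2,\e_0)$. If $c\in L^2_tL^\infty_x$, then \eqref{slices} gives $J(c^2,\e_0)\le1+\|c\|^2/\e_0$.

For $d$ and $g$, use Lemma \ref{lorentz} with $r=1$. The space $L^1_tL^\infty_x$ is covered by the definition of $\nII\cdot$.

For $e$ and $h$, choose $\gamma\in(0,1]$ so that $(1+\gamma)\nu<2$ for both. Then $e^{1+\gamma}$ lies in a mixed Lebesgue space with $\nu<2$. By the embedding above and Lemma \ref{lorentz}, $\nIII e\le C\|e\|$, and likewise for $h$.
\end{proof}

\begin{rmrk}
The drift may also lie in $L^{q,\infty}_tL^{p,\infty}_x$ with $\nu=1$ and $2<q\le\infty$, provided its norm is small. In that case $J(c^2,\e_0)=1$, by Lemma \ref{lorentz} if $q<\infty$ and by the second inequality in \eqref{slices} if $q=\infty$. By Theorem \ref{T:sharp}, the smallness cannot be dropped.
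\end{rmrk}

\subsection{Necessity}
We now prove Theorem \ref{T:sharp}. Here $Q=B_3\times(-9,0)\subset\R^N\times\R$, and we put $t_0=-15/2$, so that $(0,t_0)\in Q^-$. Let $\Gamma$ be the heat kernel.

It is enough to construct admissible triples $(u,F,G)$ that satisfy \eqref{structure} along $u$. We then set $(A,B)=(F,G)$ when the last two arguments equal $(u(x,t),\nabla u(x,t))$, and $(A,B)=(\xi,0)$ otherwise. If $A$ and $B$ are required to be continuous in those arguments, one interpolates between the two values in a small neighborhood of that point. This only adds $1$ to $f$, $g$ and $h$, which does not affect the failure of \eqref{harnack}.

We shall use the elementary fact that $(|x|+|t-t_0|^{1/2})^{-l}$ is locally in $L^q_tL^p_x$ when $\nu>l$.

\medskip
\noindent\emph{The coefficients $b,f,d,g$.} Let $\tau=|t-t_0|$ and $\varrho=|x|+\sqrt\tau$, and define
$$u=1+\sum_{j\ge1}j^{-1}2^{-jN}\,\Gamma(x,\tau+4^{-j}).$$
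This function is bounded on $Q^+$ and tends to infinity at $(0,t_0)$. It belongs to $C_tL^2_x$, and solves $\p_tu=\operatorname{sign}(t-t_0)\Delta u$. From $|\nabla^l\Gamma(x,\tau)|\le C(|x|+\sqrt\tau)^{-N-l}$ we get
$$|\nabla^lu|\le CW_l,\qquad W_l=\frac{\varrho^{-l}}{\log(2+1/\varrho)},\qquad l=1,2.$$
In particular $\nabla u\in L^2(Q)$ and $\Delta u\in L^1(Q)$. Since $u\ge1$, there are two ways to read the equation.
\begin{itemize}
\item With $F=\operatorname{sign}(t-t_0)\nabla u$ and $G=0$, we may take either $b$ or $f$ equal to $CW_1$.
\item With $F=\nabla u$ and $G=\p_tu-\Delta u$, we may take either $d$ or $g$ equal to $CW_2$.
\end{itemize}
If $\nu>l$, then $W_l\in L^q_tL^p_x$. If $\nu=l$ and $q<\infty$, then
$$\|W_l(\cdot,t)\|_p\le C\tau^{-1/q}/\log(2+1/\tau),$$
which belongs to $L^{q,r}$ for every $r>1$. If $\nu=l$ and $q=\infty$, then $p=N/l>1$ and $\|W_l(\cdot,t)\|_p$ is bounded. This covers all the asserted cases.

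\medskip
\noindent\emph{The coefficient $c$.} For $\tau=t-t_0>0$ write
$$\int_0^\tau s^{(N-3)/2}\,\Gamma(x,\tau-s)\,ds=\tau^{-1/2}\varphi_0(|x|/\sqrt\tau).$$
This function is caloric for $x\ne0$. We have $\varphi_0'<0$, and $\varphi_0,\varphi_0'$ have Gaussian decay. Choose a smooth $\varphi$ with $\varphi=\varphi_0$ on $[1,\infty)$, with $\varphi'<0$ on $(0,\infty)$, and with $\varphi(y)=\varphi(0)(1-y^2/(4N))$ near $0$. Let $u=\tau^{-1/2}\varphi(|x|/\sqrt\tau)$ for $\tau>0$, and $u=0$ for $\tau\le0$. With $y=|x|/\sqrt\tau$,
$$\p_tu-\Delta u=-\tau^{-3/2}\Big(\frac12\varphi+\frac y2\varphi'+\varphi''+\frac{N-1}y\varphi'\Big).$$
The bracket vanishes for $y\ge1$ and is $O(y^2)$ at $0$. Hence
$$|\p_tu-\Delta u|\le c|\nabla u|,\qquad c=C\tau^{-1/2}1_{\{|x|<\sqrt\tau\}}.$$
We have $\|u\|_2^2\le C\tau^{N/2-1}\to0$, and both $\|\nabla u\|_2^2\le C\tau^{N/2-2}$ and $\|c\nabla u\|_1\le C\tau^{(N-3)/2}$ are integrable in time. So $(u,\nabla u,\p_tu-\Delta u)$ is admissible across $t=t_0$. The function $u$ is bounded on $Q^+$ and unbounded on $Q^-$. Finally, $\|c(\cdot,t)\|_p\le C\tau^{N/(2p)-1/2}$. This lies in $L^q$ if $\nu>1$, in $L^{q,\infty}$ if $\nu=1$ and $q<\infty$, and in $L^\infty$ if $p=N$.

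\medskip
\noindent\emph{The coefficients $e,h$.} By inclusion of the spaces we may assume $\nu=2$. As in \cite{AD}, we carry a bump into the cylinder before it dissipates. Here this must be done by a flux that is tangent to the level sets of $u$, because of the first condition in \eqref{structure}.

Let $\tau=t_0-t$ range over $(0,\tau_0)$, with $\tau_0<\frac12$. Let $U(\varrho,t)\ge0$ be a locally Lipschitz profile that is nonincreasing in $\varrho$, vanishes for $\varrho\ge1$, and tends uniformly to $0$ as $\tau\to0$. Let $x_*(t)$ be a Lipschitz path that starts at $(4,0,\dots,0)$ when $\tau=\tau_0$. Put $\varrho=|x-x_*|$ and $\omega=(x-x_*)/\varrho$, and define
\begin{gather*}
u=1+U(\varrho,t),\qquad F=F_1+F_2,\qquad G=0,\\
F_1=\omega\,\varrho^{1-N}\int_0^\varrho\p_tU(s,t)\,s^{N-1}ds,\qquad F_2=\frac{\varrho\,\p_\varrho U}{N-1}\big(\dot x_*-(\dot x_*\cdot\omega)\omega\big).
\end{gather*}
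At all other times let $u=1$ and $F=0$. Then $\operatorname{div}F_1=\p_tU$ and $\operatorname{div}F_2=-\dot x_*\cdot\nabla u$. The bump starts outside $B_3$, so $\p_tu=\operatorname{div}F$ in $Q$. Also $u=1$ on $Q^+$ and $F_2\cdot\nabla u=0$. Suppose that
\begin{equation}\label{flux}
F_1\cdot\omega\le\p_\varrho U\qquad\text{wherever }\p_\varrho U\ne0.
\end{equation}
Then $F\cdot\nabla u\ge|\nabla u|^2$, and \eqref{structure} holds with either $e$ or $h$ equal to $|F|$. It remains to find, for each $H>1$, an example with $\sup_{Q^-}u\ge H/4$ and with $\|F\|_Y$ bounded independently of $H$. The bounds below also show that $\nabla u,F\in L^2(Q)$.

\emph{Case $q>1$.} We use a profile modeled on Petrovskii's barrier \cite{Pe}, which shrinks through many scales while losing little height. For $L\ge N$ put
$$z=\frac{\varrho^2}{8\tau},\qquad \alpha=\exp(N/2+1-L)\le1,\qquad U=H(\tau/\tau_0)^\alpha\big(1-\exp(z-L)\big)^+,$$
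and let $8L\tau_0\le1$. Where $U>0$,
$$(\p_t-\Delta)U=-\frac H\tau\Big(\frac\tau{\tau_0}\Big)^\alpha\Big(\alpha+\exp(z-L)\Big(\frac z2-\frac N4-\alpha\Big)\Big)\le0,$$
because $\exp(z)(z/2-N/4-1)\ge-\frac12\exp(N/2+1)$. Integrating over balls gives \eqref{flux}.

Let $x_*=(1-\alpha\log(\tau_0/\tau))^+(4,0,\dots,0)$. This path has speed $4\alpha/\tau$ until it reaches the origin at $\tau_1=\tau_0\exp(-1/\alpha)$. At that moment $U(0,t)\ge H/4$. We have $\varrho|\p_\varrho U|\le2HL$, and $U$ is supported in $\{\varrho^2\le8L\tau\}$. Since $N/(2p)-1=-1/q$,
$$\|F_2(\cdot,t)\|_p\le CHL^{1+N/(2p)}\,\alpha\,\tau^{-1/q}\,1_{\{\tau_1<\tau<\tau_0\}}.$$
So the norm of $F_2$ in $L^{q,r}_tL^p_x$ is at most $CHL^{1+N/(2p)}\alpha^{1-1/r}$, where $r=q$ in the Lebesgue case. This bound does not depend on $\tau_0$. As $r>1$, we can fix $L$ so large that it is at most $1$.

Next, $|\p_tU|\le C_{H,L}/\tau$, and therefore
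$$|F_1|\le C_{H,L}\,\tau^{-1/2}\min\{1,(\sqrt\tau/\varrho)^{N-1}\}\le C_{H,L}\,\tau^{1/4}(\varrho+\sqrt\tau)^{-3/2}.$$
Mixed norms are unaffected by the translation $x_*(t)$. Since $\nu=2>3/2$, we get $\|F_1\|_Y\le C_{H,L}\tau_0^{1/4}$. This is at most $1$ for small $\tau_0$.

\emph{Case $(p,q)=(\infty,1)$.} Take
$$U=(\tau/\tau_0)\min\{H,\log^+(1/\varrho)\}.$$
Let $x_*$ move to the origin at constant speed while $\tau$ decreases from $\tau_0$ to $\tau_0/2$, and then stay there. On arrival $U(0,t)=H/2$. We have $|F_2|\le|\dot x_*|$ and $|F_1|\le C/\tau_0$, with $C$ independent of $H$. So $\|F\|_{L^1_tL^\infty_x}\le C$. The derivative $\p_\varrho U$ is nonzero only for $\exp(-H)<\varrho<1$. There $|\p_\varrho U|\le\exp H$ and $F_1\cdot\omega\le-c_H/\tau_0$ with $c_H>0$. Hence \eqref{flux} holds for small $\tau_0$. This completes the proof of Theorem \ref{T:sharp}. \qed

\begin{thebibliography}{99}

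\bibitem{AD} {\sc Albritton, D., and Dong, H.} Regularity properties of passive scalars with rough divergence-free drifts. arXiv:2107.12511.

\bibitem{AS} {\sc Aronson, D.~G., and Serrin, J.} Local behavior of solutions of quasilinear parabolic equations. {\em Arch. Rational Mech. Anal. 25} (1967), 81--122.

\bibitem{AE} {\sc Auscher, P., and Egert, M.} A universal variational framework for parabolic equations and systems. arXiv:2211.17000.

\bibitem{ACCN} {\sc Avelin, B., Capogna, L., Citti, G., and Nystr\"om, K.} Harnack estimates for degenerate parabolic equations modeled on the subelliptic $p$-Laplacian. arXiv:1306.5650.

\bibitem{BG} {\sc Bombieri, E., and Giusti, E.} Harnack's inequality for elliptic differential equations on minimal surfaces. {\em Invent. Math. 15} (1972), 24--46.

\bibitem{BM} {\sc Bottaro, G., and Marina, M.~E.} Problema di Dirichlet per equazioni ellittiche di tipo variazionale su insiemi non limitati. {\em Boll. Un. Mat. Ital. (4) 8} (1973), 46--56.

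\bibitem{CCR} {\sc Capogna, L., Citti, G., and Rea, G.} A subelliptic analogue of Aronson--Serrin's Harnack inequality. {\em Math. Ann. 357} (2013), 1175--1198; arXiv:1109.4596.

\bibitem{FSS} {\sc Franchi, B., Serapioni, R., and Serra Cassano, F.} Approximation and imbedding theorems for weighted Sobolev spaces associated with Lipschitz continuous vector fields. {\em Boll. Un. Mat. Ital. B (7) 11} (1997), 83--117.

\bibitem{GN} {\sc Garofalo, N., and Nhieu, D.~M.} Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces. {\em J. Anal. Math. 74} (1998), 67--97.

\bibitem{Gr} {\sc Grigor'yan, A.~A.} The heat equation on noncompact Riemannian manifolds. {\em Mat. Sb. 182} (1991), 55--87.

\bibitem{HK} {\sc Haj{\l}asz, P., and Koskela, P.} Sobolev met Poincar\'e. {\em Mem. Amer. Math. Soc. 145}, 688 (2000).

\bibitem{IKR} {\sc Ignatova, M., Kukavica, I., and Ryzhik, L.} The Harnack inequality for second-order parabolic equations with divergence-free drifts of low regularity. {\em Comm. Partial Differential Equations 41} (2016), 208--226.

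\bibitem{KM} {\sc Kilpel\"ainen, T., and Mal\'y, J.} The Wiener test and potential estimates for quasilinear elliptic equations. {\em Acta Math. 172} (1994), 137--161.

\bibitem{KMMP} {\sc Kinnunen, J., Marola, N., Miranda, M., Jr., and Paronetto, F.} Harnack's inequality for parabolic De Giorgi classes in metric spaces. {\em Adv. Differential Equations 17} (2012), 801--832.

\bibitem{KV} {\sc Kinzebulatov, D., and Vafadar, R.} On divergence-free (form-bounded type) drifts. arXiv:2209.04537.

\bibitem{Li} {\sc Lierl, J.} Local behavior of solutions of quasilinear parabolic equations on metric spaces. arXiv:1708.06329.

\bibitem{LS} {\sc Liskevich, V., and Skrypnik, I.~I.} Harnack inequality and continuity of solutions to quasi-linear degenerate parabolic equations with coefficients from Kato-type classes. arXiv:0908.0276.

\bibitem{MS} {\sc Maheux, P., and Saloff-Coste, L.} Analyse sur les boules d'un op\'erateur sous-elliptique. {\em Math. Ann. 303} (1995), 713--740.

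\bibitem{Ma} {\sc Maz'ya, V.} {\em Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed. Springer, 2011.

\bibitem{Mo64} {\sc Moser, J.} A Harnack inequality for parabolic differential equations. {\em Comm. Pure Appl. Math. 17} (1964), 101--134.

\bibitem{Mo71} {\sc Moser, J.} On a pointwise estimate for parabolic differential equations. {\em Comm. Pure Appl. Math. 24} (1971), 727--740.

\bibitem{NU} {\sc Nazarov, A.~I., and Ural'tseva, N.~N.} The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients. arXiv:1011.1888.

\bibitem{Pe} {\sc Petrovskii, I.} Zur ersten Randwertaufgabe der W\"armeleitungsgleichung. {\em Compositio Math. 1} (1935), 383--419.

\bibitem{Sa} {\sc Sakellaris, G.} Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces. arXiv:2005.14086.

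\bibitem{SC92} {\sc Saloff-Coste, L.} A note on Poincar\'e, Sobolev, and Harnack inequalities. {\em Internat. Math. Res. Notices} (1992), no.~2, 27--38.

\bibitem{SC02} {\sc Saloff-Coste, L.} {\em Aspects of Sobolev-Type Inequalities}. London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

\bibitem{Zh} {\sc Zhang, Q.~S.} On a parabolic equation with a singular lower order term. {\em Trans. Amer. Math. Soc. 348} (1996), 2811--2844.

\bibitem{Zi} {\sc Ziemer, W.~P.} Behavior at the boundary of solutions of quasilinear parabolic equations. {\em J. Differential Equations 35} (1980), 291--305.

\end{thebibliography}
\end{document}
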